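\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{injthm}{Injectivity Radius Theorem~\ref{theorem:counterexample}}
\newtheorem*{ratthm}{Thurston Map Theorem~\ref{theorem:rational}}
\newtheorem*{septhm}{Separation Theorem~\ref{theorem:separation}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand\HH{\mathbb H}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\CP{\mathbb{CP}}
\newcommand\OO{\mathcal O}
\newcommand\GG{\mathcal G}
\newcommand\vol{\operatorname{vol}}
\newcommand\diam{\operatorname{diam}}

\title{Quasicircles in CaTherine wheels}
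\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A CaTherine wheel is a sphere-filling curve that takes each interval onto a Jordan disk, and its endpoints into the boundary of that disk. Calegari and Loukidou made two conjectures about when these disks are uniform quasidisks. We settle both.

For Kleinian groups they conjectured a bound depending only on upper and lower bounds for the injectivity radius. This is false: there are closed hyperbolic 3-manifolds with injectivity radius in a fixed interval, carrying wheels whose quasiconformal constant grows at least linearly with volume. For expanding Thurston maps their conjecture is true. Both results come from a criterion that holds for every wheel: the disks are uniform quasidisks exactly when no two of the associated geodesics in $\HH^3$ run in opposite directions for a long time.
\end{abstract}

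\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Following Calegari--Loukidou \cite{CL}, call a continuous surjection $f:S^1\to\CP^1$ a {\em CaTherine wheel} (or just a {\em wheel}) if each closed interval $I$ maps onto a closed topological disk, with $f(\partial I)\subset\partial f(I)$. It is a {\em $K$-wheel} if all of the Jordan curves $\partial f(I)$ are $K$-quasicircles.

The number $K$ governs the analysis of a wheel. It is shown in \cite[\S~6.3]{CL} that $K$-wheels form a compact family up to reparameterization, that they are uniformly H\"older when parameterized by area, and that their point preimages have bounded size. So one wants to know what controls $K$.

\subsection*{Kleinian groups}

Let $M$ be a closed hyperbolic 3-manifold. Wheels invariant under $\pi_1(M)$ correspond to pseudo-Anosov flows on $M$ without perfect fits \cite{CL,Fenley}; the first examples were the curves of Cannon--Thurston \cite{CT}. McMullen observed that each such wheel is a $K$-wheel for some $K$. He also observed that for doubly degenerate surface groups, $K$ is controlled by the genus and the injectivity radius (see \cite[\S~6.3]{CL}).

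This led to the {\em Injectivity radius conjecture} of \cite[\S~6.3]{CL}. It predicts, for $0<r<R$, a single constant $K(r,R)$ that works for every wheel invariant under a Kleinian group $G$ such that the injectivity radius of $\HH^3/G$ lies in $[r,R]$ at every point. The main evidence is the finiteness theorem of Barthelm\'e--Tsang--Zung \cite{BTZ} and Li \cite{Li}, since extended to all pseudo-Anosov flows by Gabai--Li \cite{GL}. It gives a constant for each closed manifold separately. Nevertheless the conjecture fails, already for closed manifolds of bounded rank.

\begin{injthm}
There are constants $0<r<R$ and $c>0$, closed orientable hyperbolic 3-manifolds $M_n$ with $\vol(M_n)\to\infty$, and $\pi_1(M_n)$-invariant wheels $f_n$, such that
\begin{enumerate}
\item the injectivity radius of $M_n$ lies in $[r,R]$ at every point;
\item the rank of $\pi_1(M_n)$ is bounded; and
\item if $f_n$ is a $K$-wheel then $K\ge c\cdot\vol(M_n)$.
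\end{enumerate}
\end{injthm}

Here is the idea. Take a flow with a pair of closed orbits that are homotopic to each other's inverses. Unwrap the pair in a long cyclic cover, and then spoil the homotopy by branching at one place. The perfect fits disappear. But far from the branching the geometry hardly notices, and there the two orbits still run side by side in opposite directions.

\subsection*{Rational maps}

The {\em Quasicircles conjecture} of \cite[\S~7.1]{CL} is the counterpart of McMullen's observation on the other side of Sullivan's dictionary. This one is true.

\begin{ratthm}
Let $H$ be a rational expanding Thurston map, and let $f$ be a wheel with $Hf=fh$, where $h$ is an orientation-preserving covering of $S^1$. Then $f$ is a $K$-wheel for some $K$.
\end{ratthm}

\subsection*{Flow pairs}

Every wheel determines a set of ordered pairs of points in $\CP^1$, which we call {\em flow pairs}. The geodesics joining them sweep out the 3-manifold $\tilde N\subset UT\HH^3$ of \cite{CL}. We define a number $s(f)\in[0,1]$, which is small when two of these geodesics are antiparallel for a long time. Let $A(f)$ be the supremum of the Ahlfors constants of the curves $\partial f(I)$.

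\begin{septhm}
For every wheel $f$ we have
$$1/s(f)\le A(f)\le (16/s(f))^3.$$
In particular $f$ is a $K$-wheel if and only if $s(f)>0$, quantitatively.
\end{septhm}

No symmetry is assumed here. Thus the mechanism in our examples is the only way in which uniformity can fail.

\subsection*{Earlier work, and what remains}

The idea of removing perfect fits by making finitely many orbits singular is familiar from the Agol--Gu\'eritaud theory of veering triangulations; see Tsang \cite{Tsang}. The geometry of our manifolds is controlled by the gluing theorem of Brock--Minsky--Namazi--Souto \cite{BMNS}. For rational maps we use a version of Sullivan's conformal elevator. The nearest results we know there are those of Lin--Rohde \cite{LR} on quasiarcs in dendrite Julia sets, and the construction of zippers for expanding Thurston maps by An--He--Li--Zhong \cite{AHLZ}.

Our scope is narrower than that of \cite{CL}, whose structure theory we use throughout. We do not settle its conjecture on wandering continua, and we prove no upper bound for $K$ in terms of volume.

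\section{Flow pairs}

\subsection{Definitions}

Fix a wheel $f$. For a closed interval $I=[p,q]$, write $I^c=[q,p]$. A {\em leaf over $z$} is a pair of distinct points of $f^{-1}(z)$. Its {\em sides} are the two closed intervals that it bounds. We use the following facts from \cite[\S~1]{CL}.

\begin{enumerate}
\item[(W1)] We have $f(I)\cap f(I^c)=\partial f(I)$. The set $\partial f(I)-f(\partial I)$ is a disjoint union of open arcs $Z^+(I)$ and $Z^-(I)$, one of which is empty when $f(p)=f(q)$.
\item[(W2)] The sets $Z^\pm:=\bigcup_I Z^\pm(I)$ are disjoint, and their union is the set of points with more than one preimage. Leaves over distinct points of $Z^+$ are unlinked. If $f(p)=f(q)\in Z^+$, then $Z^+(I)$ is empty. The same holds for $Z^-$.
\item[(W3)] The map $f$ takes $I\cap f^{-1}(Z^\pm(I))$ monotonely onto $Z^\pm(I)$, running from $f(p)$ to $f(q)$. This direction agrees with the boundary orientation of $f(I)$ on $Z^+(I)$, and is opposite to it on $Z^-(I)$.
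\item[(W4)] The leaves over points of $Z^+$ form a closed subset of the space of pairs of distinct points of $S^1$. The interior of any embedded arc in $Z^+$ lies in some $Z^+(I)$. The same holds for $Z^-$.
\end{enumerate}

Let $\gamma^\pm(I)$ be the path from $f(p)$ to $f(q)$ along $Z^\pm(I)$, directed as in (W3). It is constant if $Z^\pm(I)$ is empty.

\begin{definition}[Flow pair; separation]
A {\em flow pair} is a pair $(a,b)\in Z^-\times Z^+$ such that some leaf over $a$ links some leaf over $b$. For two flow pairs $(a,b)$ and $(a',b')$ set
$$\chi:=\frac{|b-a'|\,|a-b'|}{|a-b|\,|a'-b'|}.$$
The {\em separation} $s(f)$ is the infimum of $\chi$ over all choices of two flow pairs.
\end{definition}

The cross ratio $\chi$ is M\"obius invariant, and may be computed in either the Euclidean or the chordal metric. It equals $1$ if $a=a'$ or $b=b'$, so $s(f)\le 1$.

To see what it measures, suppose that the oriented geodesics $ab$ and $a'b'$ both pass within distance $D$ of two far apart points $x,y\in\HH^3$, and visit them in opposite orders. Placing $x$ and $y$ on a vertical line in the upper half-space, one finds
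\begin{equation}\label{equation:antiparallel}
\chi\le C(D)\,e^{-d(x,y)}.
\end{equation}

\begin{definition}[Ahlfors constant]
The {\em Ahlfors constant} of a Jordan curve is the supremum of
$$\frac{|z_1-z_2|\,|z_3-z_4|}{|z_1-z_3|\,|z_2-z_4|}$$
over distinct points $z_1,z_2,z_3,z_4$ in cyclic order on the curve. We let $A(f)$ be the supremum of the Ahlfors constants of the curves $\partial f(I)$.
\end{definition}

The Ahlfors constant is at least $1$. A curve with finite Ahlfors constant $A$ is a $K$-quasicircle, with $K$ depending only on $A$ \cite{Ahlfors}. Conversely, the circular distortion of a $K$-quasiconformal map of the plane is at most $e^{\pi K}$ \cite{LV}. Sending $z_4$ to infinity, we deduce that every $K$-wheel satisfies
\begin{equation}\label{equation:distortion}
A(f)\le e^{\pi K}.
\end{equation}

\subsection{Finding flow pairs}

\begin{lemma}[Cutting an arc]\label{lemma:cut}
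Let $z\in Z^\pm(I)$. Let $w$ come strictly before $z$ on $\gamma^\pm(I)$, and let $w'$ come strictly after it. Then there is a leaf over $z$, with sides $J$ and $J^c$, such that $w\in f(J)$ and $w'\in f(J^c)$.
\end{lemma}
\begin{proof}
By (W1), $z$ has a preimage $t$ in the interior of $I=[p,q]$ and a preimage $t'$ in the interior of $I^c$. By (W3), $w$ has a preimage in $[p,t)$ and $w'$ has one in $(t,q]$. The leaf $\{t,t'\}$ separates these two preimages.
\end{proof}

\begin{lemma}[Partners]\label{lemma:partners}
Let $J$ be a side of a leaf over $z$. A point $w\ne z$ has a leaf linking $\partial J$ if and only if it lies on the open arc $\partial f(J)-z$. In this case $z$ and $w$, in some order, form a flow pair.

In particular, any connected set that avoids $z$ and meets both $f(J)$ and $f(J^c)$ contains a point forming a flow pair with $z$.
\end{lemma}
\begin{proof}
The first assertion is (W1). By (W2) the arc lies in $Z^-$ if $z\in Z^+$, and in $Z^+$ if $z\in Z^-$. Finally, the closed sets $f(J)$ and $f(J^c)$ cover the sphere, so a connected set that meets both must meet their intersection.
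\end{proof}

\subsection{The criterion}

\begin{theorem}[Separation]\label{theorem:separation}
For every wheel $f$ we have
$$1/s(f)\le A(f)\le (16/s(f))^3.$$
In particular $f$ is a $K$-wheel if and only if $s(f)>0$, quantitatively.
\end{theorem}
\begin{proof}
For the first inequality, let $(a,b)$ and $(a',b')$ be flow pairs. We may assume that $a\ne a'$ and $b\ne b'$. Choose linked leaves $\ell_a,\ell_b$ over $a,b$, and linked leaves $\ell_{a'},\ell_{b'}$ over $a',b'$.

By (W2) both points of $\ell_{b'}$ lie on one side of $\ell_b$. Let $x$ be the point of $\ell_a$ on the other side. Likewise both points of $\ell_a$ lie on one side of $\ell_{a'}$. Let $y$ be the point of $\ell_{b'}$ on the other side. Then $\{x,y\}$ links both $\ell_b$ and $\ell_{a'}$.

So for $I=[x,y]$ we have $f(\partial I)=\{a,b'\}$, while $b\in Z^+(I)$ and $a'\in Z^-(I)$. The points $a,b,b',a'$ are therefore in cyclic order on $\partial f(I)$. This gives $A(f)\ge 1/\chi$.

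For the second inequality, suppose that $z_1,\dots,z_4$ are in cyclic order on $\partial f(I)$, and that the ratio defining the Ahlfors constant is $\sigma^3$ with $\sigma\ge 2$. Normalize so that $z_1=0$, $|z_3|=1$, $|z_2|=\sigma^3$ and $z_4=\infty$. One of the three open annuli $\sigma^j<|z|<\sigma^{j+1}$, for $j=0,1,2$, misses $f(\partial I)$. Rescale so that its complement consists of
$$B_0=\{|z|\le 1\}\quad\text{and}\quad B_\infty=\{|z|\ge\sigma\}.$$
Call a flow pair $(a,b)$ {\em inward} if $a\in B_\infty$ and $b\in B_0$, and {\em outward} if $a\in B_0$ and $b\in B_\infty$. We will find one of each.

Suppose $\gamma^+(I)$ visits $B_\infty,B_0,B_\infty$ in this order. Apply Lemma~\ref{lemma:cut} at the middle visit, and then Lemma~\ref{lemma:partners} to the connected set $B_\infty$. The result is an inward pair. The same reasoning fills in the following table.
\begin{center}
\begin{tabular}{c|cc}
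 & $B_\infty,B_0,B_\infty$ & $B_0,B_\infty,B_0$\\ \hline
$\gamma^+(I)$ & inward & outward\\
$\gamma^-(I)$ & outward & inward
\end{tabular}
\end{center}

Let $n^\pm$ be the number of times $\gamma^\pm(I)$ passes from one of the two disks to the other. The two paths have the same endpoints, and these lie in $B_0\cup B_\infty$. The points $z_i$ show that $n^++n^-\ge 4$. If $n^+\ge3$ or $n^-\ge 3$, a whole row of the table occurs. Otherwise $n^+=n^-=2$, and a whole column occurs.

So there are an inward pair $(a,b)$ and an outward pair $(a',b')$. For these,
$$s(f)\le\chi\le\frac{2(|a|+|b'|)}{(|a|/2)(|b'|/2)}\le\frac{16}{\sigma},$$
where the estimate extends by continuity if $a$ or $b'$ is infinite. Hence $\sigma\le 16/s(f)$. This also holds when $\sigma<2$, and the theorem follows.
\end{proof}

\section{Kleinian groups}

The goal of this section is to prove Theorem~\ref{theorem:counterexample}. By Theorem~\ref{theorem:separation}, we need flows without perfect fits that have long antiparallel orbit segments, on manifolds of bounded geometry.

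\subsection{Definitions}

Let $X$ be a pseudo-Anosov flow on a closed orientable 3-manifold $M$. The orbit space $\OO$ of the lifted flow on $\tilde M\cong\R^3$ is a plane \cite{FM}. It carries stable and unstable singular foliations. Each leaf is a tree containing at most one periodic point, and a stable and an unstable leaf meet at most once.

A {\em perfect fit rectangle} is an embedding in $\OO$ of a square with one corner removed. Horizontal and vertical segments must go into stable and unstable leaves, and the two sides at the missing corner must go to proper rays. A {\em perfect fit} is the germ of such a rectangle at its missing corner. A {\em lozenge} is defined in the same way, with two opposite corners removed. It has two perfect fits and two actual corners.

We use three known results.

\begin{enumerate}
\item[(F1)] If $X$ has a singular orbit and $\pi_1(M)$ contains $\Z^2$, then two distinct lozenges share a corner; indeed the subgroup preserves an infinite chain of lozenges \cite[\S~5]{BF}. By geometrization, if $X$ has a singular orbit and no two lozenges share a corner, then $M$ is hyperbolic.

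\item[(F2)] If $M$ is hyperbolic, then $X$ is transitive \cite{Mosher} and has a Markov partition \cite{Brunella}. This gives a finite strongly connected directed graph $\GG$ in $M$. Each bi-infinite directed path in its preimage in $\tilde M$ codes an orbit, which it follows at uniformly bounded distance. The coding map to $\OO$ is continuous, equivariant and onto, and periodic orbits have periodic codes.

\item[(F3)] If $M$ is hyperbolic and $X$ has no perfect fits, there is a $\pi_1(M)$-invariant wheel whose set of flow pairs is equivariantly identified with $\OO$; see \cite{Fenley} and \cite[\S~6.4]{CL}. If $g\in\pi_1(M)$ translates a lifted orbit forward, the corresponding flow pair is $(g^-,g^+)$.
\end{enumerate}

Here $g^-$ and $g^+$ are the repelling and attracting fixed points of $g$. The opposite sign convention in (F3) would reverse all pairs at once, which does not change $\chi$.

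\subsection{Branched covers}

Let $C$ be a finite union of closed orbits of $X$, and let $\tilde C\subset\OO$ be the set of their lifts. Say that a perfect fit is {\em $C$-free} if some rectangle representing it misses $\tilde C$. Say that a lozenge is {\em $C$-free} if its interior misses $\tilde C$.

If $C$ is null-homologous mod $2$, there is a double cover $M'\to M$ branched over $C$. The flow lifts to a pseudo-Anosov flow $X'$, for which every orbit over $C$ is singular. The induced map of orbit spaces $\OO'\to\OO$ is a regular branched covering, branched over $\tilde C$.

\begin{lemma}[Lifting perfect fits]\label{lemma:lift}
The perfect fits of $X'$ are exactly the lifts of the $C$-free perfect fits of $X$. The same holds for lozenges. Each $\pi_1(M)$-orbit of these gives at most two $\pi_1(M')$-orbits.
\end{lemma}
\begin{proof}
A rectangle or lozenge whose interior misses $\tilde C$ lifts, since it is simply connected.

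Conversely, let $Q$ be a perfect fit rectangle or a lozenge in $\OO'$. Its interior contains no singular point, so projects into $\OO-\tilde C$. Horizontal and vertical segments of $Q$ project to locally injective paths in leaves, and these are embedded because leaves are trees. A stable and an unstable leaf meet at most once, so the projection is injective on $Q$.

If the image of a noncompact side converged to a point of $\OO$, the side itself would converge in $\OO'$. So the noncompact sides map to proper rays, and the image of $Q$ is again a perfect fit rectangle or a lozenge.

The last assertion holds because $\pi_1(M')$ has index two in the group of all lifts of elements of $\pi_1(M)$.
\end{proof}

\subsection{A flow with few perfect fits}

\begin{proposition}[Few perfect fits]\label{proposition:few}
There is a pseudo-Anosov flow on a closed orientable hyperbolic 3-manifold with the following properties.
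\begin{enumerate}
\item Lozenges exist, and they fall into finitely many orbits.
\item Every perfect fit belongs to a lozenge.
\item Each lozenge $\Lambda$ is preserved by an element $g_\Lambda$ that translates its two corner orbits in opposite directions. The forward and backward $g_\Lambda$-iterates of any interior point converge to the two missing corners.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ be a closed oriented hyperbolic surface, and let $\alpha$ be a nonseparating simple closed geodesic. Choose a finite set $\mathcal C_0$ of primitive closed geodesics, disjoint from $\alpha$, that cut $S$ into disks and one annulus containing $\alpha$.

There are infinitely many oriented simple closed geodesics crossing $\alpha$ exactly once, from left to right. Choose two of them, $\beta$ and $\beta'$, whose orbits under the geodesic flow have the same class in the finite group $H_1(UTS;\Z/2)$.

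Let $C$ consist of the orbits $\beta$ and $\beta'$, together with both orientations of each member of $\mathcal C_0$. The two orientations of a geodesic cobound a singular annulus in $UTS$. So $C$ is null-homologous mod $2$. We claim that the double branched cover has the required properties.

Identify $\partial\HH^2$ with $\R/\Z$, and record an oriented geodesic by its initial and final points. The orbit space of the geodesic flow is then the strip
$$\OO=\{(x,y)\in\R^2 : x<y<x+1\},$$
foliated by horizontal and vertical lines. There is one perfect fit for each point $(t,t)$ or $(t,t+1)$ on the boundary of the strip. Its rectangles consist of geodesics that cut off a small arc around $t$, running in a specified direction. The interior of each lozenge consists of the geodesics crossing some fixed geodesic of $\HH^2$ in a specified direction.

Each complementary region of the preimage of $\mathcal C_0$ in $\HH^2$ is either bounded, or lies within bounded distance of a lift of $\alpha$. So if $t$ is not an endpoint of a lift of $\alpha$, a ray to $t$ crosses infinitely many lifts of $\mathcal C_0$. These shrink to $t$ and occur with both orientations. Hence no perfect fit over $t$ is $C$-free. For the same reason, a lozenge can be $C$-free only if its geodesic is a lift of $\alpha$.

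Now take a lift of $\alpha$, with endpoints $t_0<t_1<t_0+1$, and put $t_{i+2}=t_i+1$. It gives a chain of lozenges $\Lambda_i$ with interiors $(t_{i-1},t_i)\times(t_i,t_{i+1})$. Their perfect fits are all the perfect fits over $t_0$ and $t_1$. Two of these lozenges share a corner only when their indices are consecutive. The translation along $\alpha$, lifted so as to fix all the $t_i$, acts on each $\Lambda_i$ as in (3).

For one parity of $i$, the lozenge $\Lambda_i$ contains lifts of $\beta$. These accumulate at both missing corners, so neither perfect fit is $C$-free. For the other parity, $\Lambda_i$ misses $\tilde C$ altogether.

Thus the $C$-free lozenges form a single orbit, they account for all the $C$-free perfect fits, and no two of them share a corner. Lemma~\ref{lemma:lift} now gives (1) and (2) in the branched cover. For (3), take the square of a lift of the translation that preserves the given lozenge.

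The corners are not branch points, so no two lozenges upstairs share a corner. By (F1) the branched cover is hyperbolic.
\end{proof}

These properties pass to finite covers. We use this freedom to make all the lozenges wind around a circle.

\begin{lemma}[Winding]\label{lemma:winding}
The flow $X$ and manifold $M$ in Proposition~\ref{proposition:few} can be chosen so that $M$ fibers over $S^1$ with connected fiber, and the associated homomorphism $\psi:\pi_1(M)\to\Z$ is nonzero on every $g_\Lambda$.
\end{lemma}
\begin{proof}
A closed hyperbolic 3-manifold virtually fibers, and each infinite cyclic subgroup of its fundamental group is a retract of a finite index subgroup \cite{Agol,HW}. Apply this to the elements $g_\Lambda$ for a finite set of orbit representatives. Pass to a normal finite index subgroup contained in all the resulting subgroups, and in a fibered one.

In this subgroup, suitable powers of the $g_\Lambda$ have infinite order in homology. By normality so do their conjugates. Only finitely many homology classes arise in this way. Fibered classes are the rational points of a nonempty open cone, so there is a primitive fibered class that vanishes on none of them.
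\end{proof}

Fix such $M$, $X$ and $\psi$ from now on. Put $G=\pi_1(M)$ and $\Gamma=\ker\psi$, and fix a basepoint $o\in\HH^3$. Write the infinite cyclic cover as
$$M_\infty=\HH^3/\Gamma=F\times\R,$$
where the deck transformation $\tau$ adds $1$ to the second coordinate. We call this coordinate the {\em height}. We call the value of $\psi$ on a loop its {\em winding}.

\subsection{Closed orbits in the cyclic cover}

The two corners of a lozenge give closed orbits whose windings have opposite signs. Since $\GG$ is strongly connected, the windings of directed cycles through a given vertex form a subsemigroup of $\Z$ with elements of both signs. Such a semigroup is a group. So {\em any directed cycle can be extended to one of winding zero}, by inserting another cycle at any chosen vertex.

\begin{lemma}[Piercing the lozenges]\label{lemma:pierce}
There is a finite union $C$ of closed orbits in $M_\infty$, null-homologous mod $2$, such that every lozenge contains a lift of an orbit of $C$ in its interior.
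\end{lemma}
\begin{proof}
Since $\psi(g_\Lambda)\ne0$, there are finitely many $\Gamma$-orbits of lozenges. For each representative $\Lambda$, choose a path coding an interior point. Any path sharing a sufficiently long finite segment with this one also codes an interior point. Close the segment up to a cycle of winding zero. This gives an interior point of $\Lambda$ whose orbit closes up in $M_\infty$.

Let $C_0$ be the union of these finitely many closed orbits. Choose $j$ so that $\tau^j$ acts trivially on $H_1(M_\infty;\Z/2)$ and moves $C_0$ off itself. Then $C=C_0\cup\tau^jC_0$ works.
\end{proof}

The next lemma records the antiparallel behavior in {\em closed} orbits of $M_\infty$. This matters because closed orbits are unaffected by changes made far away.

\begin{lemma}[Antiparallel closed orbits]\label{lemma:antiparallel}
There are a nontrivial $g\in G$, a constant $D$, and elements $\gamma_m,\delta_m\in\Gamma$ for all large $m$, such that
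\begin{enumerate}
\item each of $\gamma_m$ and $\delta_m$ translates a lifted orbit forward;
\item these two orbits, and the two axes, have heights in $[-Dm,Dm]$; and
\item both axes pass within distance $D$ of $o$ and of $g^mo$, in opposite orders.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose cycles $A$ and $B$ in $\GG$ coding the two corners of a lozenge. After taking powers, they represent conjugates of $g$ and $g^{-1}$, for some $g$ with $\psi(g)\ne0$. Choose a directed path $P$ from $A$ to $B$, and a directed path $Q$ back. With a suitable basing, the cycle $A^mPB^mQ$ represents
$$\gamma_m:=g^m u\,g^{-m}v,$$
where $u$ and $v$ do not depend on $m$. By inserting a cycle in $Q$ we arrange that $\psi(uv)=0$.

Let $E$ be the maximal cyclic subgroup containing $g$. It is the stabilizer of each of $g^+$ and $g^-$, and $E\cap\Gamma$ is trivial. Inserting a cycle of winding zero in $P$ multiplies $u$ by an element of $\Gamma$, which is nontrivial since closed orbits are essential. So we can arrange that $u\notin E$, and in the same way that $v\notin E$.

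Set $\delta_m:=v\gamma_mv^{-1}$. Then (1) holds by construction.

For (3), put $h_m=g^mug^{-m}$ and $k_m=g^{-m}vg^m$. Since $u$ moves $g^-$, the maps $h_m$ converge to the constant $g^+$, locally uniformly away from $g^+$. Since $v$ moves $g^+$, the maps $k_m$ converge to $g^-$ away from $g^-$. This determines the limits of the fixed points of the following elements.
\begin{center}
\begin{tabular}{l|cc}
 & repelling & attracting\\ \hline
$\gamma_m=h_mv$ & $v^{-1}g^+$ & $g^+$\\
$\delta_m=vh_m$ & $g^+$ & $vg^+$\\
$g^{-m}\gamma_mg^m=uk_m$ & $g^-$ & $ug^-$\\
$g^{-m}\delta_mg^m=k_mu$ & $u^{-1}g^-$ & $g^-$
\end{tabular}
\end{center}
In each row the two limits are distinct. So both axes pass within bounded distance of $o$ and of $g^mo$. Since $g^mo\to g^+$, the axis of $\gamma_m$ visits $o$ first, and the axis of $\delta_m$ visits $g^mo$ first.

Finally, the two axes and the two coding paths pass near $o$, and project to loops of length $O(m)$ in $M_\infty$. This gives (2).
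\end{proof}

\subsection{The examples}

\begin{construction}[Branching at one place]
Let $C$ be as in Lemma~\ref{lemma:pierce}. After applying a power of $\tau$, we may assume that $C$ bounds a mod $2$ chain in $F\times(0,k)$ for some integer $k$. Intersection with this chain defines a connected double branched cover
$$W\to F\times[0,k].$$
It is trivial over the boundary, so $\partial W$ consists of four copies of $F$.

For $n>k$, the same chain defines a double branched cover
$$M_n\to M_\infty/\langle\tau^n\rangle.$$
Thus $M_n$ is made from $W$ and two copies of $F\times[k,n]$, which we call the {\em necks}. Let $X_n$ be the lifted flow.

The {\em reference metric} on $M_n$ is the metric of $M_\infty$ on the necks, extended over $W$ in a way that does not depend on $n$.
\end{construction}

\begin{lemma}[No perfect fits]\label{lemma:none}
The flow $X_n$ has no perfect fits, and $M_n$ is hyperbolic.
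\end{lemma}
\begin{proof}
Consider the image of $C$ in $M_\infty/\langle\tau^n\rangle$. Its lifts form a subset of $\OO$ that is invariant under $\psi^{-1}(n\Z)$ and meets the interior of every lozenge $\Lambda$. This group contains $g_\Lambda^n$, so the lifts accumulate at both missing corners of $\Lambda$.

Every perfect fit belongs to a lozenge, so none is free of these lifts. By Lemma~\ref{lemma:lift}, $X_n$ has no perfect fits. By (F1), $M_n$ is hyperbolic.
\end{proof}

\begin{lemma}[Bounded geometry]\label{lemma:geometry}
There is an $L$ such that for all large $n$, the reference metric on $M_n$ is $L$-bilipschitz to a hyperbolic metric. The necks are $\pi_1$-injective.
\end{lemma}
\begin{proof}
Each component of $\partial W$ is $\pi_1$-injective in $W$, since it is so after projecting to $F\times[0,k]$. Hence $W$ and the necks are $\pi_1$-injective in $M_n$. Since $M_n$ is hyperbolic, $W$ is irreducible and atoroidal. It has four boundary components, so it is not an interval bundle.

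The gluing theorem \cite[Theorem~1.1]{BMNS} says the following about such a $W$. Fix markings on its boundary components, and glue these components in pairs. Suppose that for each pair, the two markings have distance at most some fixed constant in every proper subsurface projection, and sufficiently large distance in the curve complex. Then the glued manifold is hyperbolic, and is uniformly bilipschitz to a model. The model consists of $W$ with a fixed metric and, for each pair, the surface bundle over a thick Teichm\"uller segment joining the two markings.

In our case each gluing is a fixed identification composed with the $n$th power of the monodromy of $M$, which is pseudo-Anosov. Along the orbit of a marking under a pseudo-Anosov map, proper subsurface projections are bounded and curve complex distances tend to infinity \cite{MM1,MM2}. So the theorem applies. The Teichm\"uller segments stay a bounded distance from the axis of the monodromy, so the bundles over them are uniformly bilipschitz to the necks.
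\end{proof}

\begin{theorem}[Injectivity radius]\label{theorem:counterexample}
There are constants $0<r<R$ and $c>0$, closed orientable hyperbolic 3-manifolds $M_n$ with $\vol(M_n)\to\infty$, and $\pi_1(M_n)$-invariant wheels $f_n$, such that
\begin{enumerate}
\item the injectivity radius of $M_n$ lies in $[r,R]$ at every point;
\item the rank of $\pi_1(M_n)$ is bounded; and
\item if $f_n$ is a $K$-wheel then $K\ge c\cdot\vol(M_n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $M_n$ as above, with $n$ large. Let $f_n$ be the wheel provided by Lemma~\ref{lemma:none} and (F3). The constants $c_i$ below are positive and independent of $n$.

The reference metrics are assembled from copies of two fixed compact pieces, $W$ and $F\times[0,1]$. So essential loops have length bounded below, and the volume is comparable to $n$. Moreover every point is a bounded distance from an essential loop of bounded length, lying in a copy of $F$. By Lemma~\ref{lemma:geometry} all of this holds for the hyperbolic metrics too, which proves (1). The group $\pi_1(M_n)$ is generated by $\pi_1(W)$ and two more elements, which proves (2).

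For (3), let $m=\lfloor n/(10D)\rfloor$, with $D$ as in Lemma~\ref{lemma:antiparallel}. Translate the whole configuration of that lemma by an element of $G$ of winding $\lfloor n/2\rfloor$. We obtain elements $\gamma,\delta\in\Gamma$ whose orbits and axes have heights in $[n/3,2n/3]$. The two axes pass near points $x$ and $y$, in opposite orders, where $d(x,y)\ge c_1n$.

Now regard this configuration as lying in the universal cover of one neck, inside $\tilde M_n$. This identifies $\Gamma$ with a subgroup of $\pi_1(M_n)$. The flows $X$ and $X_n$ agree on the neck, so $\gamma$ and $\delta$ translate lifted orbits of $X_n$ forward. By (F3) their fixed points, for the hyperbolic structure of $M_n$, are two flow pairs of $f_n$.

The old axes stay at distance at least $c_2n$ from the ends of the neck. So in the reference metric on $\tilde M_n$, their subsegments of length $c_2n$ are minimizing. By Lemma~\ref{lemma:geometry} and the local-to-global principle, for large $n$ the old axes are quasigeodesics in the hyperbolic metric, with constants independent of $n$.

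They are therefore within a uniform distance of the new axes of $\gamma$ and $\delta$. So the new axes pass uniformly near $x$ and $y$, in opposite orders, and the new distance from $x$ to $y$ is at least $c_3n$. By \eqref{equation:antiparallel}, we have $s(f_n)\le e^{-c_4n}$ for large $n$.

If $f_n$ is a $K$-wheel, then \eqref{equation:distortion} and Theorem~\ref{theorem:separation} give
$$e^{\pi K}\ge A(f_n)\ge 1/s(f_n)\ge e^{c_4n}.$$
This proves (3).
\end{proof}

The finiteness theorem bounds $K$ by some function of $r$ and the volume, and we have shown that this function is at least linear. We end this section by asking whether that is its true size.

\begin{question}[Linear bound]
Given $r>0$, is there a constant $C(r)$ with the following property? For every closed hyperbolic 3-manifold $M$ with injectivity radius at least $r$, every $\pi_1(M)$-invariant wheel is a $K$-wheel with $K\le C(r)\vol(M)$.
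\end{question}

\section{Expanding Thurston maps}

\subsection{Definitions}

In this section $H$ is a rational expanding Thurston map. That is, $H$ is a rational map with finite postcritical set $V$ and no periodic critical points. We use three standard properties \cite{BM}.
\begin{enumerate}
\item The Julia set is all of $\CP^1$.
\item The local degrees of the iterates $H^n$ are uniformly bounded.
\item For small enough $\rho$, every component of the preimage of a ball of radius at most $\rho$, under any iterate, has diameter less than $1$.
\end{enumerate}
Distances in this section are chordal, so the sphere has diameter $2$.

Let $f$ be a wheel with $Hf=fh$, where $h$ is an orientation-preserving covering of $S^1$. The {\em type} of a point of $\CP^1$ records whether it lies in $Z^+$, in $Z^-$, or in neither.

\begin{definition}[Central point]
A point $z\in Z^\pm$ is {\em $t$-central} if it is an interior point of an embedded arc in $Z^\pm$ whose endpoints are both at distance at least $t$ from $z$.
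\end{definition}

If $(a,b)$ is a flow pair, then $a$ and $b$ are both $t$-central for every $t<|a-b|$. Indeed by Lemma~\ref{lemma:partners}, $b$ lies on an open arc in $Z^+$ with both ends converging to $a$, and symmetrically for $a$.

\begin{lemma}[Separation at a fixed scale]\label{lemma:fixed}
For each $t>0$ there is $\epsilon>0$ such that any $t$-central point of $Z^+$ is at distance at least $\epsilon$ from any $t$-central point of $Z^-$.
\end{lemma}
\begin{proof}
By (W4) and Lemma~\ref{lemma:cut}, over each $t$-central point there is a leaf whose two sides have images of diameter at least $t/2$. By uniform continuity of $f$, both sides have length at least some $t'>0$.

By (W4), the leaves over $Z^+$ whose sides both have length at least $t'$ form a compact set. The same holds over $Z^-$. Their images are compact subsets of the disjoint sets $Z^+$ and $Z^-$.
\end{proof}

\subsection{Changing scale}

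It remains to bring small scales up to a fixed one. Iterates of $H$ cannot be used as they are, since they may fold an arc at a critical point. We get around this by unfolding afterwards.

\begin{lemma}[Types are preserved]\label{lemma:types}
If $z$ is not a critical point, then $z$ and $H(z)$ have the same type.
\end{lemma}
\begin{proof}
Choose $t\in f^{-1}(z)$. Since $f$ is nowhere locally constant, there are arbitrarily small intervals $I$ with $t$ in the interior and $z\notin f(\partial I)$. If $z$ has a second preimage, it lies outside $I$ when $I$ is small. So by (W1) and (W2), for small $I$ we have $z\in Z^\pm$ if and only if $z\in Z^\pm(I)$.

Take $I$ so small that $h$ is injective on $I$, and $H$ is injective near $f(I)$. Then $H(z)\notin f(\partial hI)$. Shrinking $I$ further, we have $H(z)\in Z^\pm$ if and only if $H(z)\in Z^\pm(hI)$.

The map $H:f(I)\to f(hI)$ is an orientation-preserving homeomorphism compatible with the two parameterizations. By (W3) it takes $Z^\pm(I)$ to $Z^\pm(hI)$.
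\end{proof}

\begin{lemma}[Elevator]\label{lemma:elevator}
There are $0<t_0<1$ and $L\ge1$ with the following property. On each ball $B$ of radius $t<t_0$, there is a type-preserving map $\Phi:B\to\CP^1$ with
$$\frac{|x-y|}{Lt}\le|\Phi(x)-\Phi(y)|\le\frac{L|x-y|}{t}\qquad\text{for all }x,y\in B.$$
\end{lemma}
\begin{proof}
Take $\rho$ as in property (3), and smaller than the distance between any two points of $V$. Put $\eta=\rho/10$ and $t_0=\eta/2$. Let $\lambda$ be a Lipschitz constant for $H$.

Let $n$ be the largest integer such that $\diam H^j(B)\le\eta$ for all $j\le n$. It exists because the Julia set is the whole sphere, and it satisfies $\diam H^n(B)\ge\eta/\lambda$. Let $w$ be the image under $H^n$ of the center of $B$.

Suppose first that $B(w,2\eta)$ misses $V$. Let $U$ be the component of $H^{-n}(B(w,2\eta))$ containing $B$. We take $U'=B(w,2\eta)$ and $\Phi=H^n:U\to U'$. This is a conformal isomorphism, and it preserves types by Lemma~\ref{lemma:types}.

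Otherwise $H^n(B)\subset B(v,3\eta)$ for some $v\in V$. Let $U$ be the component of $H^{-n}(B(v,\rho))$ containing $B$. The ball $B(v,\rho)$ contains no other point of $V$. So $U$ is a disk, and $H^n:U\to B(v,\rho)$ is conformally equivalent to a power map of some degree $d$. Call the preimage of $v$ in $U$ the {\em center} of $U$.

There are finitely many possibilities for the triple consisting of $v$, $d$, and the type of the center. For each triple that occurs, fix once and for all an example $H^m:U'\to B(v,\rho)$. For the example with the same triple as $U$, there is a conformal isomorphism $\Phi:U\to U'$ with $H^m\Phi=H^n$. It preserves the type of the center by our choice. It preserves the type of every other point by Lemma~\ref{lemma:types}, since neither $H^n$ nor $H^m$ has a critical point away from the centers.

In both cases, up to rotations of the sphere, $U'$ is one of finitely many disks. The set $\Phi(B)$ lies in a fixed compact subset of $U'$, and its diameter is bounded below. The univalent map $\Phi^{-1}$ on $U'$ has image of diameter less than $1$. By Koebe's theorem it multiplies all distances in that compact subset by the same factor, up to a bounded multiplicative error. Comparing the diameters of $B$ and $\Phi(B)$ shows that this factor is comparable to $t$.
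\end{proof}

\subsection{Uniform quasicircles}

\begin{theorem}[Thurston maps]\label{theorem:rational}
Let $H$ be a rational expanding Thurston map, and let $f$ be a wheel with $Hf=fh$, where $h$ is an orientation-preserving covering of $S^1$. Then $f$ is a $K$-wheel for some $K$.
\end{theorem}
\begin{proof}
By Theorem~\ref{theorem:separation} it suffices to bound $\chi$ from below. Let $(a,b)$ and $(a',b')$ be flow pairs with $\chi\le 1$. Put $x=|b-a'|$ and $y=|a-b'|$. After exchanging the pairs if necessary, $x\le y$. Let $u\le u'$ be the two numbers $|a-b|$ and $|a'-b'|$. Then
$$xy=\chi uu'\quad\text{and}\quad u'\le u+2y.$$
If $y\ge u'/4$, then $x\le4\chi u$. Otherwise $u'\le 2u$, and $x^2\le xy\le2\chi u^2$. In either case
\begin{equation}\label{equation:close}
x\le4\sqrt{\chi}\,u.
\end{equation}

Put $t=t_0u/4$, which is less than both $t_0$ and $u$. The points $b\in Z^+$ and $a'\in Z^-$ are $t$-central.

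Suppose that $x<t/4$. Then $b$ and $a'$ are $t/2$-central by way of arcs contained in $B=B(b,t)$. Let $\Phi$ be given by Lemma~\ref{lemma:elevator}. The points $\Phi(b)\in Z^+$ and $\Phi(a')\in Z^-$ are $1/(2L)$-central, and the distance between them is at most $Lx/t$. By Lemma~\ref{lemma:fixed}, $Lx/t\ge\epsilon$ for a constant $\epsilon>0$ that does not depend on the flow pairs.

So in all cases $x\ge\min(1/4,\epsilon/L)\cdot t_0u/4$. Together with \eqref{equation:close}, this gives a positive lower bound for $\chi$.
\end{proof}

\end{document}
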